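\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\vol}{\mathrm{vol}}

\title{Components of the Space of Foliations without Kupka Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

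\begin{document}

\maketitle

\begin{abstract}
Massri, Molinuevo and Quallbrunn proved that a codimension one foliation in $\PP^n$ with radical singular ideal has Kupka points. They asked whether the generic element of every irreducible component of the space of foliations has them. We show that the answer is negative: for every $n\geq 3$ and every degree at least $7$, we construct a component in which no foliation has a Kupka point.

We also prove that Kupka points exist whenever the singular scheme has multiplicity at most $2$ along its components of codimension $2$, and that this bound on the multiplicity is optimal.
\end{abstract}

\section{Introduction}

A \emph{codimension one foliation} of degree $e-2$ in complex projective space $\PP^n$ is defined by a form $\omega\in H^0(\PP^n,\Omega^1_{\PP^n}(e))$ that satisfies $\omega\wedge d\omega=0$ and whose scheme of zeros $\sing(\omega)$ has codimension at least $2$. Up to scalars, these forms make up a quasi-projective variety $\FF^1(\PP^n,e)$. A \emph{Kupka point} of $\omega$ is a point where $\omega$ vanishes and $d\omega$ does not.

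\medskip

Kupka points persist under deformation \cite{kupka}, and they are a standard tool for proving that a family of foliations fills an irreducible component, see for instance \cite{pullback,fj}. In \cite[Theorem 4.24]{mmq}, C.~Massri, A.~Molinuevo and F.~Quallbrunn proved that $\omega$ has Kupka points if the ideal generated by its coefficients is radical. In \cite[Theorem 3.14]{mmq2} they extended this to other projective varieties, again for a reduced singular scheme. Their motivation was the observation that Kupka points occur generically in all the known components of $\FF^1(\PP^n,e)$. The introduction of \cite{mmq} leaves open whether this happens in every component.

\bigskip

In this article we first determine how large the multiplicities of $\sing(\omega)$ can be allowed to be in their theorem. See Theorem \ref{existence} and Example \ref{sharp}.

\begin{theorem}\label{introA}
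If $\sing(\omega)$ has multiplicity at most $2$ along each of its irreducible components of codimension $2$, then $\omega$ has Kupka points. For every $n\geq 2$, the statement becomes false if multiplicity $3$ is allowed.
\end{theorem}

The proof is a short application of the Baum--Bott formula on a plane section. The use of this formula to locate special components of the singular set is taken from D.~Cerveau and A.~Lins Neto \cite{cln13}.

\bigskip

Our main result is that the hypothesis cannot be replaced by any genericity assumption. Let $e\geq 9$ and $m=e-7$. In the variables $x_0,x_1,y_1,y_2,y_3$, consider the monomials of degree $e$
\begin{equation}\label{monomials}
A=x_1^3\,y_1y_2^3y_3^m,\qquad B=x_0^3\,y_1^2y_2y_3^{m+1},\qquad C=x_0x_1^2\,y_1^{m+2}y_2^2,
\end{equation}
and the form $\varpi=(A+B)\,\theta+C\,\theta'$, where
\begin{equation}\label{thetas}
\begin{aligned}
\theta&=-(3m+2)\frac{dy_1}{y_1}+\frac{dy_2}{y_2}+(3m+1)\frac{dy_3}{y_3},\\
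\theta'&=(3m+1)\Big(\frac{dx_1}{x_1}-\frac{dx_0}{x_0}\Big)+(2m+1)\Big(\frac{dy_2}{y_2}-\frac{dy_1}{y_1}\Big).
\end{aligned}
\end{equation}
The following is proved as Theorem \ref{main}.

\begin{theorem}\label{introB}
Let $n\geq 3$ and $e\geq 9$. The pullbacks of $\varpi$ by general linear maps $\CC^{n+1}\to\CC^5$ are dense in an irreducible component of $\FF^1(\PP^n,e)$ of dimension $5n+2$. No foliation in this component has a Kupka point.
\end{theorem}

In particular, $\varpi$ is a rigid foliation in $\PP^4$ without Kupka points. There is no such component for $n=2$, where the generic singular scheme is reduced. There is none for $e\leq4$ either, by the classifications in \cite{jou,cln96}. We do not decide the cases $5\leq e\leq 8$.

\medskip

Since there are no Kupka points with which to control deformations, we reduce modulo a prime $p$. This method is due to W.~Mendson and J.~V.~Pereira \cite{mp,mp2}. They showed that the kernel of the $p$-curvature deforms together with the foliation when the degeneracy divisor of the $p$-curvature is free of $p$-th powers. Our contribution is the form $\varpi$, the verification of their condition for a hyperplane section of it, and the proof that the kernel, a quadratic vector field, can only deform trivially.

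\medskip

Section \ref{kupka} contains the proof of Theorem \ref{introA}. In Section \ref{charp} we recall, with proofs, what we need in positive characteristic. Theorem \ref{introB} is proved in Section \ref{component}.

\section{Kupka points}\label{kupka}

In this section we collect three standard facts and then prove the existence theorem.

\medskip

We regard $\omega$ as a homogeneous polynomial form on $\CC^{n+1}$ with $i_R\omega=0$, where $R$ is the radial field. Differentials of coordinates are given degree $1$, so that $\omega$ has degree $e$. Kupka points can be detected with this form or with any local generator of the foliation. By \cite{kupka}, near a Kupka point the foliation is the pullback by a submersion of a plane foliation with an isolated singularity. Thus $\sing(\omega)$ has codimension $2$ there.

\begin{lemma}\label{basic}
Let $\omega\in\FF^1(\PP^n,e)$.
\begin{enumerate}
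\item If $\omega$ has a Kupka point, so does every nearby element of $\FF^1(\PP^n,e)$.
\item If $e\geq 3$, $\omega$ has no Kupka points and $f$ is a linear map, then $d(f^*\omega)$ vanishes wherever $f^*\omega$ does.
\item If $\Pi\subseteq\PP^n$ is a general linear subspace, then $\omega|_\Pi$ has finitely many zeros outside $\sing(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take a small $2$-dimensional disc transversal to $\sing(\omega)$ at the Kupka point. For $\omega'$ near $\omega$, the restriction of $\omega'$ to the disc has a zero, and the restriction of $d\omega'$ has none. At such a zero, $\omega'\wedge d\omega'=0$ forces $\omega'$ itself to vanish.

2. At each point of $\CC^{n+1}$, either both $\omega$ and $d\omega$ vanish, or $\omega\neq0$ and locally $d\omega=\eta\wedge\omega$. The claim follows in both cases.

3. We may assume $\Pi\neq\PP^n$. Among the pairs $(P,\Pi)$ with $P\in\Pi\setminus\sing(\omega)$, those with $T_P\Pi\subseteq\ker\omega(P)$ have codimension $\dim\Pi$. They therefore form a variety of the same dimension as the Grassmannian.
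\end{proof}

\subsection{Existence in low multiplicity}

Let $\JJ$ be the ideal sheaf of $\sing(\omega)$. The \emph{multiplicity} along an irreducible component is the length of $\OO/\JJ$ at its generic point.

We use the Baum--Bott formula, see \cite{bb} or \cite[Chapter 3]{brunella}. If $\omega\in\FF^1(\PP^2,e)$ is given near each singular point $P$ by $a\,dx+b\,dy$, and $\delta=\partial_xb-\partial_ya$, then
\begin{equation}\label{BB}
\sum_P\mathrm{Res}_P\begin{bmatrix}\delta^2\,dx\wedge dy\\ b,\ -a\end{bmatrix}=e^2.
\end{equation}
The residue at $P$ is zero if $\delta^2\in(a,b)$.

\begin{theorem}\label{existence}
Let $\omega\in\FF^1(\PP^n,e)$, $n\geq2$. If $\sing(\omega)$ has multiplicity at most $2$ along each irreducible component of codimension $2$, then $\omega$ has Kupka points.
\end{theorem}
\begin{proof}
Suppose it has none, and let $\Pi$ be a general plane. By Lemma \ref{basic}, $\omega|_\Pi$ has isolated zeros. We show that all its residues vanish, which contradicts \eqref{BB}. At a zero outside $\sing(\omega)$ we have $d\omega=\eta\wedge\omega$, hence $\delta\in(a,b)$.

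Any other zero $P$ is a general point of a component $Z$ of codimension $2$, which $\Pi$ meets transversally. Choose local coordinates $(x,y,z_1,\ldots,z_{n-2})$ such that $\Pi=\{z=0\}$ and $Z$ has ideal $\pp=(x,y)$. Write
\[
\omega=a\,dx+b\,dy+\sum c_i\,dz_i.
\]
The coefficients of $\omega$ and of $d\omega$ lie in $\pp$. It follows that $c_i\in\pp^2$ and that $\omega\equiv dq$ modulo $\pp^2$, where $q$ is a quadratic form in $x,y$ with coefficients depending on $z$. By the hypothesis on the multiplicity, $\pp^2\subsetneq\JJ$, so $q$ has constant rank $1$ or $2$ near $P$.

We claim that $c_i\in\pp\JJ$. In rank $2$ this is clear, since $\JJ=\pp$. In rank $1$ we may assume $q=y^2/2$. Then $a\in\pp^2$, $b\equiv y$ modulo $\pp^2$, and $\JJ=(y)+\pp^2$. Integrability gives
\[
a\,(\partial_yc_i-\partial_{z_i}b)-b\,(\partial_xc_i-\partial_{z_i}a)+c_i\,(\partial_xb-\partial_ya)=0.
\]
Reducing modulo $\pp^3$ we get $y\,\partial_xc_i\in\pp^3$. Hence $c_i\in(y^2)+\pp^3\subseteq\pp\JJ$, as claimed.

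By Nakayama's Lemma $\JJ=(a,b)$, and so $\delta^2\in\pp^2\subseteq(a,b)$.
\end{proof}

The next example shows that the bound is optimal.

\begin{example}\label{sharp}
In $\PP^2$ let $l_i=u_0+u_1+u_2-2u_i$ and $\eta=l_0l_1l_2\sum\lambda_i\,dl_i/l_i$, where $\sum\lambda_i=0$ and all $\lambda_i\neq 0$. This foliation has three reduced singular points, $(0:1:1)$, $(1:0:1)$ and $(1:1:0)$. Its restriction to $u_0=0$ is a nonzero multiple of $(u_1-u_2)(u_1du_2-u_2du_1)$, and similarly for the other coordinate lines. So $\eta$ is transversal to each of these lines, except for a simple tangency at the singular point.

Let $\omega\in\FF^1(\PP^2,6)$ be the pullback of $\eta$ by $u_i=x_i^2$. Its singular points lie on the ramification divisor, where the pullback of every local $2$-form vanishes. Hence none of them is a Kupka point.

The three vertices are singular points of multiplicity $1$. Near any other point of a coordinate line $u=0$, write $\eta=a\,du+b\,dv$. With $u=x^2$, the singular ideal of $\omega$ is $(xa,b)$. This is a proper ideal only over the singular points of $\eta$. There its colength is the sum of the colengths of $(x,b)$ and $(a,b)$, namely $1+2=3$. A linear pullback gives the same behavior in $\PP^n$.
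\qed
\end{example}

\section{Foliations in positive characteristic}\label{charp}

In this section $k$ is an algebraically closed field of characteristic $p>0$. Both lemmas are versions, in homogeneous coordinates, of results in \cite[Sections 4 and 6]{mp}. The first rests on \cite[Theorem 6.2]{cllpt}.

\medskip

We recall some rules that hold over any $\mathbb{F}_p$-algebra, see \cite[Section 5]{katz}. The $p$-th power of a vector field $\xi$ is a vector field. The difference $(\xi+\zeta)^p-\xi^p-\zeta^p$ is a sum of iterated brackets of $\xi$ and $\zeta$, and $(g\xi)^p-g^p\xi^p$ is a multiple of $\xi$. Finally, for invertible $g$,
\begin{equation}\label{jacobson}
\frac{\xi^p(g)}{g}=\Big(\frac{\xi(g)}{g}\Big)^p+\xi^{p-1}\Big(\frac{\xi(g)}{g}\Big).
\end{equation}

Let $\FF$ be the projective scheme over $\mathbb{Z}$ defined by $\omega\wedge d\omega=0$ in the projective space of $H^0(\PP^3_{\mathbb Z},\Omega^1(e))$. Let $\omega=\sum_{i=0}^3a_i\,dv_i$ be a point of $\FF_k$. For a rational vector field $\xi$ on $\mathbb{A}^4$ with $\omega(\xi)=0$, its \emph{$p$-curvature} is
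\[
\psi(\xi)=\omega(\xi^p).
\]
By the rules above, $\psi$ is additive and $\psi(g\xi)=g^p\psi(\xi)$. The fields $\xi_{ij}=a_j\partial_i-a_i\partial_j$ span $\ker\omega$ over the function field. We put $h_{ij}=\psi(\xi_{ij})$; these are homogeneous polynomials of the same degree. We write $\vol=dv_0\wedge\dots\wedge dv_3$.

\begin{lemma}\label{kernel}
Suppose $\psi\neq0$ and let $\Delta=\gcd(h_{ij})$. Then $h_{ij}=\Delta\, g_{ij}^p$ for homogeneous polynomials $g_{ij}$ without common factor. Moreover,
\[
\Theta:=\sum_{i<j}g_{ij}\,dv_i\wedge dv_j=i_Xi_R\vol
\]
for a homogeneous polynomial vector field $X$ with $\omega(X)=\omega(X^p)=0$.
\end{lemma}
\begin{proof}
Let $h=\psi(\xi)\neq0$ and $\zeta=\xi^p$. By integrability $L_\xi$ preserves the line spanned by $\omega$, hence so does $L_\zeta=L_\xi^p$. As $i_\zeta(\omega/h)=1$, we get $i_\zeta d(\omega/h)=L_\zeta(\omega/h)=0$. Contracting the integrability condition with $\zeta$ now shows that $\omega/h$ is closed.

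If $h'$ is another nonzero value of $\psi$, then $d(h/h')\wedge\omega=0$. If $d(h/h')$ were nonzero, $\ker\omega$ would consist of the derivations that kill $h/h'$, and $\psi$ would vanish. So $d(h/h')=0$, that is, $h/h'$ is a $p$-th power. Unique factorization gives $h_{ij}=\Delta g_{ij}^p$.

The map $\xi\mapsto(\psi(\xi)/\Delta)^{1/p}$ is thus a nonzero linear form on $\ker\omega$. Extend it to a rational $1$-form $\gamma$, so that $\Theta=\gamma\wedge\omega$. Since $R^p=R$, we have $\gamma(R)=0$ and $i_R\Theta=0$. The exactness of the Koszul complex of $R$ provides $X$. Finally, $i_X(\gamma\wedge\omega)=0$ gives $\omega(X)=\gamma(X)=0$.
\end{proof}

The divisor $\Delta=0$ is the \emph{degeneracy divisor} of $\omega$.

\medskip

Now let $T$ be an irreducible component of $\FF_k$ through a closed point $\omega_0$, and let $\Lambda$ be an algebraic closure of its function field. Fix a valuation ring $\mathcal V$ of $\Lambda$ that dominates the local ring of $T$ at $\omega_0$, and denote reduction by a bar. A nonzero finite collection of polynomials over $\Lambda$ can be \emph{normalized}, that is, multiplied by a scalar so as to have coefficients in $\mathcal V$ and nonzero reduction. The generic point of $T$ is given by a normalized form $\omega$ with $\overline\omega=\omega_0$.

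\begin{lemma}\label{specialization}
Suppose that $\omega_0$ has nonzero $p$-curvature, and let $\Delta_0,\Theta_0,X_0$ be given by Lemma \ref{kernel}. Assume that every irreducible factor of $\Delta_0$ has multiplicity less than $p$. Then there is a homogeneous vector field $X$ over $\mathcal V$ such that
\[
\overline X=X_0,\qquad\omega(X)=\omega(X^p)=0.
\]
\end{lemma}
\begin{proof}
The polynomials $h_{ij}$ of $\omega$ reduce to those of $\omega_0$, so Lemma \ref{kernel} applies to $\omega$ over $\Lambda$. Normalize $\Delta$ and $\Theta$. Up to a common scalar we have $\overline\Delta\,\overline{g}_{ij}^{\,p}=\Delta_0\,g_{0,ij}^p$. As the $g_{0,ij}$ have no common factor, $\overline\Theta=G\,\Theta_0$ for a polynomial $G$ such that $G^p$ divides $\Delta_0$. Hence $G$ is constant, and we may assume $G=1$.

The map $X\mapsto i_Xi_R\vol$ has a $k$-linear section on its image that sends $\Theta_0$ to $X_0$. Applying it to $\Theta$ gives the required field.
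\end{proof}

\section{The component without Kupka points}\label{component}

We fix $e\geq 9$ and $m=e-7\geq2$. We first describe $\varpi$ and a hyperplane section $\omega_0$ of it, which is tangent to a quadratic vector field $X_0$. We then bound the dimension of $\FF$ at $\omega_0$ by $15+2$, where $15$ accounts for the deformations of $X_0$ and $2$ for the foliations tangent to $X_0$. A prime is called \emph{large} if it exceeds a bound depending only on $e$.

\subsection{Definitions}

With the notation of \eqref{monomials} and \eqref{thetas}, put $s=A/C$ and $t=B/C$. Then
\[
\theta=2\frac{ds}{s}+\frac{dt}{t},\qquad\theta'=(m+1)\frac{ds}{s}-m\frac{dt}{t}.
\]
With $\sigma=s+t$ we obtain
\begin{equation}\label{plane}
\varpi=C\Big((2\sigma+m+1)\frac{ds}{s}+(\sigma-m)\frac{dt}{t}\Big).
\end{equation}
So the polynomial form $\varpi$ is integrable and $i_R\varpi=0$. For later use we record the exponents of the variables in the monomial $Cs^it^j$:
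\begin{equation}\label{exponents}
\begin{gathered}
x_0:\ 1-i+2j,\qquad x_1:\ 2+i-2j,\qquad y_1:\ m+2-(m+1)i-mj,\\
y_2:\ 2+i-j,\qquad y_3:\ mi+(m+1)j.
\end{gathered}
\end{equation}

\begin{proposition}\label{nokupka}
The singular set of $\varpi$ in $\PP^4$ is the union of the seven planes with ideals
\[
(x_0,x_1),\ (x_0,y_2),\ (x_1,y_1),\ (x_1,y_3),\ (y_1,y_2),\ (y_1,y_3),\ (y_2,y_3),
\]
and $\varpi$ has no Kupka points.
\end{proposition}
\begin{proof}
The coefficient of $dx_0$ is $-(3m+1)x_1^2y_1^{m+2}y_2^2$. At the points of the hyperplanes $x_1=0$, $y_1=0$ and $y_2=0$, the form $\varpi$ equals, respectively,
\begin{equation}\label{values}
B\theta,\qquad-(3m+2)\,x_1^3y_2^3y_3^m\,dy_1,\qquad x_0^3y_1^2y_3^{m+1}\,dy_2.
\end{equation}
This gives the first assertion.

Fix one of the seven planes, and let $M\vartheta$ be one of the terms $A\theta$, $B\theta$, $C\theta'$. Then $d(M\vartheta)=M\,\frac{dM}{M}\wedge\vartheta$. This vanishes on the plane if $M$ has degree at least $3$ in the two variables that define it. The only other cases are $B\theta$ on $(x_1,y_1)$, and $C\theta'$ on $(x_1,y_3)$ and on $(y_2,y_3)$. In each of them, one of the two variables has exponent $2$ in $M$, and the other appears neither in $M$ nor in $\vartheta$. So $d(M\vartheta)$ vanishes on the plane in these cases too.
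\end{proof}

\begin{definition}
Let $n\geq3$. A linear map $f:\CC^{n+1}\to\CC^5$ is \emph{admissible} if any four of its components are linearly independent. We denote by $\Cn_n$ the closure in $\FF^1(\PP^n,e)$ of the set of forms $f^*\varpi$, with $f$ admissible, that belong to $\FF^1(\PP^n,e)$.
\end{definition}

We single out one admissible map. In $\PP^3$, with coordinates $y_1,y_2,y_3,z$, put
\[
\ell=y_1+y_2+y_3,\qquad x_0=z,\qquad x_1=\ell-z,\qquad F=x_0x_1y_1y_2y_3.
\]
Let $\omega_0$ be the resulting pullback of $\varpi$. We keep the names $A,B,C,s,t,\theta,\theta'$ for the pullbacks of these objects. Set $\nu=2m+1$ and
\[
V=y_1\partial_{y_1}+(3m+2)y_2\partial_{y_2},\qquad\ell'=V(\ell),\qquad X_0=\ell\,V+z\,(\ell'+\nu\ell-\nu z)\,\partial_z.
\]

\begin{lemma}\label{model}
The following hold over $\CC$ and in large characteristic.
\begin{enumerate}
\item With $r=y_1/y_3$, the functions $s,t,r,y_3$ generate the function field of $\mathbb A^4$. In these coordinates $R=y_3\partial_{y_3}$ and $X_0=\ell\,r\partial_r$.
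\item The form $F\,\theta\wedge\theta'$ is a nonzero constant multiple of $i_{X_0}i_R\vol$, and its coefficients have no common factor. In particular, on $F\neq0$ the map $(s,t)$ is a submersion outside codimension $2$.
\item The coefficients of $\omega_0$ have no common factor.
\item Let $f$ be one of the five factors of $F$. The monomials $s^it^j$ in which $f$ has exponent $0$ are the powers of one monomial $u$, which is not constant on $f=0$. The order along $f=0$ of a Laurent polynomial in $s,t$ is the least exponent of $f$ in its monomials.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $s^2t=(y_2/y_3)\,r^{-(3m+2)}$ and $st=(x_0/x_1)\,r^{-\nu}$, which gives the first claim. The expression for $X_0$ follows from
\begin{equation}\label{logder}
X_0(x_0)=x_0(\ell'+\nu x_1),\qquad X_0(x_1)=x_1(\ell'-\nu x_0).
\end{equation}

2. Where $X_0$ and $R$ are dependent, either two of the $y_i$ vanish or $\ell=z(\ell'-\nu z)=0$. So the coefficients of $i_{X_0}i_R\vol$ have no common factor. The form $F\,\theta\wedge\theta'$ is polynomial, nonzero, of the same degree $5$, and killed by $X_0$ and $R$. Hence the two forms are proportional.

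3. By item 2, a common irreducible factor divides $F$. It is not $x_1$, $y_1$ or $y_2$, by \eqref{values}. It is not $x_0$ or $y_3$, since the coefficient of $dz$ is $-(3m+1)\,\ell\,x_1y_1^{m+2}y_2^2$.

4. These monomials form a group of rank one. A generator $u$ is not constant on $f=0$, because the other four planes cut this one in four distinct lines. So $u$ restricts to a transcendental function, and terms of the same order cannot cancel.
\end{proof}

The exponents in \eqref{monomials} were chosen so that few foliations near $\omega_0$ are tangent to $X_0$.

\begin{proposition}\label{fiber}
Over $\CC$, every $\omega\in\FF^1(\PP^3,e)$ close to $\omega_0$ with $\omega(X_0)=0$ is a linear combination of $A\theta$, $B\theta$ and $C\theta'$.
\end{proposition}
\begin{proof}
Let $\omega\in\FF^1(\PP^3,e)$ with $\omega(X_0)=0$. By Lemma \ref{model}, $\omega$ is a combination of $ds/s$ and $dt/t$ with rational coefficients. By integrability their ratio depends only on $s,t$. So
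\[
\omega=G\Big(g_1\frac{ds}{s}+g_2\frac{dt}{t}\Big),
\]
with $g_1,g_2\in\CC[s,t]$ coprime. On $F\neq0$ the form in parentheses has no divisorial zeros, by Lemma \ref{model}.2, so $G$ has neither zeros nor poles there. Thus $G$ is a constant times a Laurent monomial in the five factors of $F$. We conclude that
\[
\omega=\sum_M M\,\vartheta_M,\qquad0\neq\vartheta_M\in\CC\theta+\CC\theta',
\]
where the $M$ are distinct Laurent monomials of degree $e$, all in one coset $\chi$ of the group generated by $s$ and $t$.

We claim that each term is a polynomial form. Fix a factor $f$ of $F$, let $u$ be as in Lemma \ref{model}.4, and choose $\vartheta\in\CC\theta+\CC\theta'$ with residue $1$ along $f=0$. The terms in which $f$ has the least exponent, say $c$, add up to
\[
M_0\Big(q_1(u)\,\vartheta+q_2(u)\frac{du}{u}\Big),
\]
with Laurent polynomials $q_1,q_2$, not both zero. The order of $\omega$ along $f=0$ is $c-1$ if $q_1\neq0$, and it is $c$ otherwise. Hence $c\geq0$, and $\vartheta_M$ has no residue along $f=0$ whenever $f$ does not divide $M$. This proves the claim.

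Let $N_\chi$ be the span of the polynomial forms $M\vartheta$ of degree $e$ with $M\in\chi$ and $\vartheta\in\CC\theta+\CC\theta'$. Only finitely many $N_\chi$ are nonzero. Suppose $\omega_0\in N_\chi$ and $M\in\chi$. Then $M/C$ is a rational function of $s,t$. Being a monomial of degree $0$, it can be written as $s^it^jr^a(x_1/y_3)^b$. Applying $X_0$ and \eqref{logder} gives $a\ell+b(\ell'-\nu z)=0$, so $a=b=0$. Therefore, for $\omega$ close to $\omega_0$, the coset $\chi$ is that of $C$.

It remains to find the pairs $(i,j)$ for which the exponents \eqref{exponents} are nonnegative. Put $h=2j-i$. The exponents of $x_0$ and $x_1$ give $-1\leq h\leq2$. Those of $y_3$ and $y_1$ give
\[
\frac{mh}{3m+1}\leq j\leq\frac{m+2+(m+1)h}{3m+2}.
\]
For $h=-1,0,2$ the only solutions are $j=0,0,1$, which correspond to $A,C,B$. For $h=1$ there is none, because $m\geq2$. Finally, $x_0\nmid A$, $x_1\nmid B$ and $y_3\nmid C$. The condition on residues then gives $\vartheta_A,\vartheta_B\in\CC\theta$ and $\vartheta_C\in\CC\theta'$.
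\end{proof}

\subsection{The degeneracy divisor}

In this subsection and the next, $p$ is a large prime with $p\equiv-1\pmod{m+1}$, and $k=\overline{\mathbb F}_p$. Define the integer $b$ by
\[
m+(m+1)b=p.
\]
In the coordinates $s,t,r,y_3$, consider the vector fields
\[
D=(\sigma-m)\,s\partial_s-(2\sigma+m+1)\,t\partial_t,\qquad E=s\partial_s-2t\partial_t.
\]
By \eqref{plane} we have $\omega_0(D)=0$, and by \eqref{jacobson}
\begin{equation}\label{Dp}
D^p=D+H\,E,\qquad H=\sigma^p+D^{p-1}(\sigma)-\sigma\in k[s,t].
\end{equation}

\begin{lemma}\label{H}
The polynomial $H$ has degree $p$, and it contains a monomial $s^it^{p-i}$ with $i\geq(p-2)/3$. It also contains the monomial $st^b$.
\end{lemma}
\begin{proof}
Clearly $\deg H\leq p$. The part of degree $p$ is $H_p=\sigma^p+(\sigma E)^{p-1}(\sigma)$. It is divisible by $\sigma$, and $(\sigma E)^p=H_pE$. It is not zero, since
\[
(\sigma E)^p(\sigma)\equiv\sigma\,(s-2t)^p\not\equiv0\pmod{\sigma^2}.
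\]
As $\sigma E$ commutes with $H_pE$, we have $E(H_p/\sigma)=0$. So every monomial $s^it^j$ of $H_p/\sigma$ satisfies $i+j=p-1$ and $i\equiv2j\pmod p$. Then $p$ divides $3i+2$, which proves the first assertion.

For the second, let $D$ act on $N=(s,t)/(s^2,t^{b+1})$. In the monomial basis it is triangular, with diagonal entries $-(mi+(m+1)j)$. The integers $mi+(m+1)j$ that occur are distinct and lie between $1$ and $p$. So $D$ is diagonalizable with eigenvalues in $\mathbb F_p$, and its kernel is spanned by $st^b$. The operator $1-D^{p-1}$ is the projection onto the kernel along the image, and $H=-(1-D^{p-1})(\sigma)$ in $N$. It therefore suffices to prove that $\sigma\notin D(N)$.

Suppose that $D(\phi_0(t)+s\,\phi_1(t))=\sigma$ in $N$, and put $q=2t+m+1$. Modulo $t^{b+1}$ we get
\[
-tq\,\phi_0'\equiv t,\qquad(t-m)\phi_1-tq\,\phi_1'-2t\,\phi_0'\equiv1,
\]
and therefore
\[
(t-m)\phi_1-tq\,\phi_1'\equiv\frac{m+1}{q}.
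\]
Let $c=(p+1)/2-b$. Then $bq+2ct=t-m$ in $k[t]$, so the left hand side equals
\[
-t^{b+1}q^{c+1}\Big(\frac{\phi_1}{t^bq^c}\Big)'.
\]
A derivative has no residue, so $t^{-b-1}q^{-c-2}$ has zero residue at $t=0$. But this residue is a nonzero multiple of
\[
\binom{b+c+1}{b}=\binom{(p+3)/2}{b},
\]
which is not divisible by $p$. This is a contradiction.
\end{proof}

\begin{proposition}\label{divisor}
The form $\omega_0$ satisfies the hypotheses of Lemma \ref{specialization}. Up to a scalar, the vector field attached to it is $X_0$.
\end{proposition}
\begin{proof}
The kernel of $\omega_0$ is spanned by $R$, $r\partial_r$ and $D$. Both $\psi$ and $\theta$ vanish on the first two fields. By \eqref{plane} and \eqref{Dp} we have $\psi(D)=(3m+1)\,CH$, while $\theta(D)=-(3m+1)$. Hence
\[
\psi(\xi)=-CH\,\theta(\xi)^p\qquad\text{for all }\xi\in\ker\omega_0.
\]
The $\theta(\xi_{ij})$ are the coefficients of $\theta\wedge\omega_0=(C/F)\,F\theta\wedge\theta'$. By Lemma \ref{model}.2 we get, up to scalars,
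\[
\Theta_0=i_{X_0}i_R\vol,\qquad\Delta_0=\frac{C^{p+1}}{F^p}\,H(s,t).
\]

By Lemma \ref{model}.4, each monomial of $H$ gives an upper bound for the multiplicity in $\Delta_0$ of each factor of $F$. We use \eqref{exponents} and Lemma \ref{H}. The monomial $st^b$ bounds the multiplicities of $x_0,x_1,y_2,y_3$ by
\[
2b,\qquad p+3-2b,\qquad p+3-b,\qquad0,
\]
respectively. The monomial $s^it^{p-i}$ bounds that of $y_1$ by $p+m+2-i$. For large $p$ all these numbers are less than $p$.

Since $H$ has degree $p$ and contains $st^b$, it is not the $p$-th power of a linear polynomial. So its irreducible factors have multiplicity less than $p$. By Lemma \ref{model}.2, the same holds for the factors of $\Delta_0$ that do not divide $F$.
\end{proof}

\subsection{Deformations of the vector field}

Let $W=H^0(\PP^3_k,T_{\PP^3}(1))$ be the space of quadratic vector fields modulo multiples of $R$. Let $\ZZ\subseteq\PP(W)$ be the closed subscheme defined by
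\[
R\wedge X\wedge X^p=0.
\]
By the rules of Section \ref{charp}, this condition does not depend on the representative $X$. In an affine chart $v=1$ it says that $\widetilde X\wedge\widetilde X^p=0$, where $\widetilde X$ is the restriction of $X-X(v)R$ to the chart. Note that $X_0=\ell\,r\partial_r$ belongs to $\ZZ$.

\begin{proposition}\label{pclosed}
For any component $T$ of $\FF_k$ through $\omega_0$, the field $X$ given by Lemma \ref{specialization} satisfies $R\wedge X\wedge X^p=0$.
\end{proposition}
\begin{proof}
Otherwise, let $\beta$ be a normalized multiple of $i_{X^p}i_Xi_R\vol$, a $1$-form of degree $p+5$. Since $\omega$ kills the three fields, $\beta\wedge\omega=0$. Since $[X,X^p]=0$ and $[R,X]=X$, we have $L_X\beta=\mathrm{div}(X)\,\beta$. Reducing, and using Lemma \ref{model}.3, we get
\begin{equation}\label{beta}
\overline\beta=g\,\omega_0,\qquad L_{X_0}\overline\beta=\mathrm{div}(X_0)\,\overline\beta,
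\end{equation}
for a nonzero polynomial $g$ of degree $p+5-e$.

Give weight $1$ to $z$ and $dz$, and weight $0$ to the $y_i$ and $dy_i$. Since $x_0dx_1-x_1dx_0=z\,d\ell-\ell\,dz$, the terms of $\omega_0$ that involve $dz$ have weight at most $2$. The other terms have weight at most $3$, and the coefficient of $z^3dy_3$ is
\[
(3m+1)\,y_1y_2y_3^{m-1}(y_1y_3-y_2^2)\neq0.
\]
So the part of highest weight of $\overline\beta$ is $z^j\eta$, where $\eta\neq0$ is a form in the variables $y_i$ and
\[
3\leq j\leq p+8-e<p.
\]
The part of highest weight of $X_0$ is $-\nu z^2\partial_z$. Comparing the terms of weight $j+1$ in \eqref{beta} gives $j\equiv2\pmod p$, a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
The Zariski tangent space of $\ZZ$ at $X_0$ has dimension at most $15$.
\end{proposition}
\begin{proof}
Let $X_\eps=X_0+\eps Y$ be a point of $\ZZ$ over $k[\eps]$, where $\eps^2=0$. We allow three operations, each trivial modulo $\eps$: linear changes of coordinates, multiplication by scalars, and addition of multiples of $R$. We will use them to transform $X_\eps$ into $X_0$. This shows that the tangent space lies in the image of $\mathfrak{pgl}_4$, which has dimension $15$.

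In an affine chart, $\widetilde X_0$ has no divisorial zeros, so $\widetilde X_0^p=a\widetilde X_0$ with $a$ regular. Then $\widetilde X_\eps^p-a\widetilde X_\eps$ is $\eps$ times a field parallel to $\widetilde X_0$. Hence $\widetilde X_\eps^p=a_\eps\widetilde X_\eps$ with $a_\eps$ regular. This has two consequences.

\begin{enumerate}
\item[(a)] Let $P$ be a zero of $\widetilde X_0$ whose linear part $M$ is not nilpotent. Then $\widetilde Y(P)$ lies in the image of $M$. Indeed, $M^p=a(P)M$ gives $a(P)\neq0$, and evaluating $\widetilde X_\eps^p$ at $P$ gives $M^{p-1}\widetilde Y(P)=a(P)\widetilde Y(P)$.
\item[(b)] Let $P$ be a zero of $\widetilde X_\eps$ over $k[\eps]$, with linear part $M$. Then $M^p=a_\eps(P)M$. If $M$ is triangular in some basis, its invertible diagonal entries have the same $(p-1)$-th power, so their ratios lie in $k$.
\end{enumerate}

\emph{Step 1.} In the chart $z=1$, the field $\widetilde X_0$ vanishes at $y=0$ with linear part $\nu\,\mathrm{Id}$. This zero is nondegenerate, so it lifts to $k[\eps]$, and we move it back to $y=0$. The linear part $M$ of $\widetilde X_\eps$ there satisfies $M^p=\nu^p\,\mathrm{Id}$, so it is scalar by (b). After subtracting a multiple of $zR$, we have
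\[
X_\eps=\ell V+\eps\,\xi+X_\eps(z)\,\partial_z,
\]
where $\xi$ is a quadratic vector field in $y_1,y_2,y_3$ alone.

\smallskip

\emph{Step 2.} In the chart $y_3=1$, the field $\widetilde X_0$ vanishes on the line $z=\ell=0$. At a point of this line with $\ell'\neq0$, its linear part is
\[
V\otimes d\ell+\ell'\,\partial_z\otimes dz,
\]
with eigenvalues $0,\ell',\ell'$. Regard $V$ and $\xi$ as sections of $T_{\PP^2}$ and $T_{\PP^2}(1)$. By (a), they are parallel along the line $\ell=0$ of $\PP^2$. The zeros of $V$ are the three coordinate points, none of which is on this line. Therefore $\xi=gV+\ell V'$ in $H^0(T_{\PP^2}(1))$, with $g$ a linear form and $V'$ a linear field.

After adding a multiple of $R$, the $y$-part of $X_\eps$ is $(\ell+\eps g)(V+\eps V')$. As $V$ has distinct eigenvalues, we can diagonalize $V+\eps V'$, and then rescale the $y_i$ to achieve $g=0$. Adding a multiple of $\ell R$ and multiplying by a scalar, we arrive at $V'=\kappa\,y_2\partial_{y_2}$ with $\kappa\in k$.

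\smallskip

\emph{Step 3.} For $c\in k$ and a linear form $l(y)$, we have
\[
[X_0,(cz+l)\partial_z]=\big(c\nu z^2+2\nu lz+\text{terms without }z\big)\,\partial_z.
\]
So a change of the coordinate $z$ reduces us to
\[
Y=\kappa\,\ell\,y_2\partial_{y_2}+Q(y)\,\partial_z,
\]
where $Q$ is a quadratic form.

\smallskip

\emph{Step 4.} Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $k^3$. In the chart $y_i=1$, the field $\widetilde X_\eps$ vanishes at $y=\mathbf e_i$, $z=-\eps Q(\mathbf e_i)/\nu$, and its linear part is triangular. For $i=3$ the diagonal entries are
\[
1,\qquad3m+2+\eps\kappa,\qquad\nu+2\eps Q(\mathbf e_3).
\]
By (b), $\kappa=Q(\mathbf e_3)=0$. For $i=1,2$ the diagonal entries are then two elements of $k^*$ and $\nu+2\eps Q(\mathbf e_i)$. So $Q(\mathbf e_i)=0$ as well.

Finally, take $y$ with $y_3=1$, $\ell=0$ and $\ell'\neq0$. Then $\widetilde X_\eps$ vanishes at $z=-\eps Q/\ell'$. Its linear part is triangular in a suitable basis, with diagonal entries
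\[
0,\qquad\ell',\qquad\ell'+2\nu\eps Q/\ell'.
\]
By (b), $Q$ vanishes on $\ell=0$. So $Q/\ell$ is a linear form that vanishes at $\mathbf e_1,\mathbf e_2,\mathbf e_3$, and $Q=0$.
\end{proof}

\subsection{Main results}

We now return to the complex numbers.

\begin{lemma}\label{dimension}
The variety $\Cn_n$ is irreducible of dimension $5n+2$, and none of its elements has a Kupka point.
\end{lemma}
\begin{proof}
The admissible maps $f$ with $f^*\varpi\in\FF^1(\PP^n,e)$ form an open set, which is not empty by Lemma \ref{model}.3. So $\Cn_n$ is irreducible.

The preimages of the seven planes of Proposition \ref{nokupka} are distinct components of $\sing(f^*\varpi)$. Each of the five hyperplanes defined by $f$ is spanned by two of them. So the foliation determines these hyperplanes up to finitely many choices, and they account for $5n$ parameters. Rescaling the components of $f$ produces, up to a scalar, exactly the forms $(aA+bB)\theta+cC\theta'$ with $abc\neq0$. This gives $2$ more parameters.

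By Proposition \ref{nokupka} and Lemma \ref{basic}.2, the forms $f^*\varpi$ have no Kupka points. They form a dense constructible subset of $\Cn_n$, which is therefore dense in the classical topology. Lemma \ref{basic}.1 completes the proof.
\end{proof}

\begin{theorem}\label{main}
For all $n\geq3$ and $e\geq9$, the variety $\Cn_n$ is an irreducible component of $\FF^1(\PP^n,e)$. It has dimension $5n+2$, and none of its elements has a Kupka point.
\end{theorem}
\begin{proof}
By Lemma \ref{dimension}, only the first assertion remains.

\smallskip

\emph{The case $n=3$.} It suffices to prove that $\dim_{\omega_0}\FF_\CC\leq17$. We use Chevalley's theorem \cite[Th\'eor\`eme 13.1.3]{ega}: for a morphism of finite type, the local dimension of the fibers is upper semicontinuous on the source.

Let $\mathcal N\subseteq\FF$ be the closed subscheme defined by $\omega(X_0)=0$. The form $\omega_0$ has integer coefficients and gives a section of $\mathcal N$ over $\mathrm{Spec}\,\mathbb Z$. By Proposition \ref{fiber}, $\dim_{\omega_0}\mathcal N_\CC\leq2$. So the same bound holds modulo every large prime. By Dirichlet's theorem we can choose a large prime $p\equiv-1\pmod{m+1}$. Let $k=\overline{\mathbb F}_p$ and
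\[
\mathcal Y=\{(\omega,X)\in\FF_k\times\ZZ:\ \omega(X)=0\}.
\]
The fiber of $\mathcal Y\to\ZZ$ over $X_0$ is $\mathcal N_k$. By Proposition \ref{rigid},
\[
\dim_{(\omega_0,X_0)}\mathcal Y\leq15+2.
\]

Let $T$ be any component of $\FF_k$ through $\omega_0$. Lemma \ref{specialization} and Propositions \ref{divisor} and \ref{pclosed} give a point of $\mathcal Y$ that lies over the generic point of $T$ and specializes to $(\omega_0,X_0)$. Its closure dominates $T$, so $\dim T\leq17$. Thus $\dim_{\omega_0}\FF_k\leq17$, and Chevalley's theorem gives $\dim_{\omega_0}\FF_\CC\leq17$.

\smallskip

\emph{The case $n\geq4$.} Let $T$ be a component of $\FF^1(\PP^n,e)$ that contains $\Cn_n$. The restrictions of its elements along general linear embeddings of $\PP^3$ form an irreducible family, which contains a dense subset of $\Cn_3$. By the previous case, its closure is $\Cn_3$. Hence, for a general $\omega\in T$ and a general subspace $\Pi$ of dimension $3$, we have $\omega|_\Pi=f_\Pi^*\varpi$ with $f_\Pi$ admissible.

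Each of the five planes of $f_\Pi$ is spanned by two lines in $\sing(\omega|_\Pi)$. By Lemma \ref{basic}.3 and Bertini's theorem, these lines are the traces of two linear components of $\sing(\omega)$ of codimension $2$. Since the traces meet and $\Pi$ is general, the two components span a hyperplane. Only finitely many hyperplanes arise in this way. So there is one admissible map $f$ on $\CC^{n+1}$ whose components restrict to multiples of those of $f_\Pi$, for all $\Pi$ in a Zariski dense set $\Sigma$.

Pull back $A,B,C,\theta,\theta'$ by $f$. The $3$-form $\omega\wedge\theta\wedge\theta'$ restricts to zero on every $\Pi\in\Sigma$, so it vanishes. Thus $\omega=g_1\theta+g_2\theta'$ with rational functions $g_1,g_2$. On each $\Pi\in\Sigma$, the functions $g_1,A,B$ are linearly dependent over $\CC$. The triples of points of $\CC^{n+1}$ that lie over a common $\Pi\in\Sigma$ are Zariski dense. So the determinant of the values of $g_1,A,B$ at three points vanishes identically, and $g_1=aA+bB$ with constants $a,b$. In the same way $g_2=cC$. Restricting to $\Pi$ shows that $abc\neq0$. Therefore $\omega\in\Cn_n$, and $T=\Cn_n$.
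\end{proof}

As a consequence, two of the genericity conditions considered in \cite{mmq} fail on an entire component.

\begin{corollary}
Let $n\geq3$ and $e\geq9$. For every $\omega\in\Cn_n$, the scheme $\sing(\omega)$ has a component of codimension $2$ and multiplicity at least $3$, along which $d\omega$ vanishes. In particular, neither the foliations with reduced singular scheme nor those with $\codim(\sing(d\omega))\geq3$ are dense in $\FF^1(\PP^n,e)$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{existence} and \ref{main}.
\end{proof}

We end with the cases left open. For $e=5$, the components whose generic element has no rational first integral are classified in \cite{dlp}.

\begin{question}
For $n\geq3$ and $5\leq e\leq8$, does every irreducible component of $\FF^1(\PP^n,e)$ contain a foliation with Kupka points?
\end{question}

\begin{thebibliography}{99}

\bibitem{bb} P.~Baum and R.~Bott, Singularities of holomorphic foliations, \emph{J. Differential Geom.} 7 (1972), 279--342.

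\bibitem{brunella} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{cln96} D.~Cerveau and A.~Lins Neto, Irreducible components of the space of holomorphic foliations of degree two in $\mathbf{CP}(n)$, $n\geq3$, \emph{Ann. of Math.} 143 (1996), 577--612.

\bibitem{cln13} D.~Cerveau and A.~Lins Neto, A structural theorem for codimension-one foliations on $\PP^n$, $n\geq3$, with an application to degree-three foliations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 12 (2013), 1--41.

\bibitem{pullback} D.~Cerveau, A.~Lins Neto and S.~J.~Edixhoven, Pull-back components of the space of holomorphic foliations on $\mathbb{CP}(n)$, $n\geq3$, \emph{J. Algebraic Geom.} 10 (2001), 695--711.

\bibitem{cllpt} D.~Cerveau, A.~Lins Neto, F.~Loray, J.~V.~Pereira and F.~Touzet, Complex codimension one singular foliations and Godbillon--Vey sequences, \emph{Mosc. Math. J.} 7 (2007), 21--54.

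\bibitem{dlp} R.~C.~da Costa, R.~Lizarbe and J.~V.~Pereira, Codimension one foliations of degree three on projective spaces, arXiv:2102.10608.

\bibitem{fj} F.~Cukierman and J.~V.~Pereira, Stability of holomorphic foliations with split tangent sheaf, \emph{Amer. J. Math.} 130 (2008), 413--439.

\bibitem{ega} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem{jou} J.-P.~Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{katz} N.~M.~Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, \emph{Publ. Math. IH\'ES} 39 (1970), 175--232.

\bibitem{kupka} I.~Kupka, The singularities of integrable structurally stable Pfaffian forms, \emph{Proc. Nat. Acad. Sci. U.S.A.} 52 (1964), 1431--1432.

\bibitem{mmq} C.~Massri, A.~Molinuevo and F.~Quallbrunn, The Kupka scheme and unfoldings, \emph{Asian J. Math.} 22 (2018), arXiv:1509.07231.

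\bibitem{mmq2} C.~Massri, A.~Molinuevo and F.~Quallbrunn, Foliations with persistent singularities, \emph{J. Pure Appl. Algebra} 225 (2021), arXiv:1909.00724.

\bibitem{mp} W.~Mendson and J.~V.~Pereira, Codimension one foliations in positive characteristic, arXiv:2207.08957.

\bibitem{mp2} W.~Mendson and J.~V.~Pereira, The space of foliations on projective spaces in positive characteristic, arXiv:2504.12910.

\end{thebibliography}

\end{document}
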